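\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\fib}{\mathrm{fib}}
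\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\node}{\mathrm{sup}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Higher Inductive Types in Elementary $\infty$-Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B38, 18N60, 18N40, 18C50, 03G30}
\keywords{Homotopy type theory, elementary $\infty$-topos, higher inductive types, univalent universes, localization, filter quotient}

\begin{document}

\begin{abstract}
\emph{Homotopy type theory} is meant to be interpretable in every \emph{elementary $\infty$-topos}. For dependent sums, dependent products, identity types and univalent universes this is now a theorem. Higher inductive types are less well understood. A long list of them has been interpreted in Grothendieck $\infty$-topoi and, by Rasekh, in suitable filter quotients, but even there the universes were not known to be closed under them.

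In this paper we determine which type constructors on Rasekh's list are available in all elementary $\infty$-topoi. Every elementary $\infty$-topos is presented by a model with pushouts, natural numbers, W-types, truncations and James constructions. The computation rules for point constructors are judgmental, and the univalent universes are strictly closed under all these constructors. For arbitrary filter quotients of Grothendieck $\infty$-topoi the same holds for localizations, the one remaining constructor. In general it does not: we construct an elementary $\infty$-topos, satisfying the axiom of choice, in which a nullification fails to exist. Hence localizations cannot be built from the other constructors, even in a larger universe.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Homotopy Type Theory to $\infty$-Topoi}
Homotopy type theory \cite{Uni13} adds two ingredients to Martin-L\"of type theory. \emph{Univalent universes} classify families of types, and \emph{higher inductive types} are freely generated by points and paths. Synthetic homotopy theory needs both: spheres are pushouts, Postnikov towers consist of truncations, and modalities arise from localizations. To apply its theorems in an $\infty$-category, one presents that $\infty$-category by a strict model of these constructions.

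For Grothendieck $\infty$-topoi such models come from model categories. Following the simplicial model \cite{KL21}, Lumsdaine and Shulman interpreted a large class of higher inductive types \cite{LS20}, and Shulman constructed strict univalent universes in every Grothendieck $\infty$-topos \cite{Shu19}.

\subsection{Models beyond Presentability}
The syntax does not ask for infinite colimits, and the intended models are the \emph{elementary $\infty$-topoi} of Shulman and Rasekh \cite{Shu17,Ras18}. Rasekh \cite{Ras25b} obtained non-presentable models as filter quotients of type-theoretic model topoi by simplicial model filters. His main theorem interprets the following list in them: the unit type, $\Sigma$-, $\Pi$- and identity types, function extensionality, the empty type, Booleans, sums, pushouts and cell complexes, natural numbers, W-types, propositional truncations, James constructions, localizations, and univalent universes closed under $\Sigma$-, $\Pi$-, identity and sum types.

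A second line of work treats more $\infty$-categories and fewer constructors. Cherradi \cite{Che22} interprets type theory in an elementary $\infty$-topos through its Yoneda embedding, and also discusses sums, pushouts and W-types, starting from initial structures in the $\infty$-category. Building on Apol and Petrowitsch \cite{AP25}, Maruyama \cite{Mar26} and Petrowitsch \cite{Pet26} have recently proven versions of the internal language conjecture. Their type theories consist of $\Sigma$-, $\Pi$- and identity types and univalent universes, without higher inductive types.

\subsection{Two Problems with Higher Inductive Types}
Two problems separate these results from the natural expectation that every elementary $\infty$-topos models the entire list.

The first is \emph{existence}. Recursive higher inductive types are constructed semantically by transfinite iteration, which an elementary $\infty$-topos does not support. Filter quotients avoid the issue because they inherit these types from a presentable $\infty$-category.

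The second is \emph{coherence}. The construction of \cite{LS20} involves a fibrant replacement that does not preserve the size of fibers, so it does not stay inside a universe. Closure of the universes under higher inductive types is named as the principal remaining open question in \cite{Shu19}; see also \cite[Appendix A]{RSS20}. It is known for cubical models \cite{CHM18}.

\subsection{New Semantics via Strictification}
We solve both problems for the list above. The outcome can be summarized as follows.
\begin{equation}\label{slogan}
\parbox{12cm}{\emph{\textbf{Each constructor on the list that exists in an $\infty$-category is modeled strictly and inside the universes. In an elementary $\infty$-topos all of them exist, with the exception of localizations, which can fail to.}}}
\end{equation}
The argument has three steps.
\begin{enumerate}[leftmargin=*]
\item In Theorem~\ref{thm:coherence} we turn homotopy-initial algebras in any locally Cartesian closed $\infty$-category into higher inductive types with judgmental computation rules, without leaving a universe.
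\item In Theorem~\ref{thm:existence} we construct the required initial algebras.
\item In Theorem~\ref{thm:counter} we exhibit an elementary $\infty$-topos without localizations.
\end{enumerate}
The three are combined in Theorem~\ref{thm:main}.

\subsection{Consequences for Models and Syntax}
\begin{enumerate}[leftmargin=*]
\item Rasekh's list is modeled in every filter quotient of a Grothendieck $\infty$-topos, with no condition on the filter, and the universes are closed under all of it. The trivial filter answers Shulman's question for these constructors (Example~\ref{ex:grothendieck}).
\item An elementary $\infty$-topos models the whole list if and only if it has localizations, and this condition is not automatic (Theorem~\ref{thm:main}).
\item Nullification cannot be defined from the other constructors, even using propositional resizing, the axiom of choice and larger universes (Corollary~\ref{cor:independent}).
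\end{enumerate}
The closest predecessor of the last result is the adaptation in \cite[Section 9]{LS20} of a theorem of Blass \cite{Bla83}. It gives a higher inductive type that cannot be constructed in ZF. That argument relies on a failure of choice, and does not address type theories with universes.

\subsection{Sources of the Methods}
The idea of working with representable presheaves inside Shulman's universes is Cherradi's \cite{Che22}, and cumulativity via realignment follows \cite{GSS22}. Partial map classifiers are a familiar source of trivial fibrations \cite{GS17}. Swan used such factorizations to make the computation rule of identity types judgmental \cite{Swa18a}, and related them to W-types \cite{Swa18b}. Our construction of W-types is a homotopical form of the theorem that elementary topoi with natural numbers have them \cite{MP00}. Free algebras are built as in Kelly \cite{Kel80}, which for the James construction gives the sequence studied by Brunerie \cite{Bru19}. The counterexample is a non-presentable version of the $\infty$-topoi of parametrized objects of Joyal and Hoyois \cite{Hoy19}. Failures of reflectivity in non-presentable categories are classical \cite{AR88}.

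\section{Elementary Models of Homotopy Type Theory}\label{sec:main}
This section fixes the terminology and states the results. All four theorems are proven in Section~\ref{sec:technicalities}.

\subsection{Elementary $\infty$-Topoi and Inductive Constructors}
We work in ZFC with arbitrarily large inaccessible cardinals, and every $\infty$-category to which we attach a model is a set. Accordingly, as in \cite{Mar26}, Grothendieck $\infty$-topoi are taken relative to an inaccessible cardinal that is a limit of inaccessibles. Locally Cartesian closed $\infty$-categories are assumed to have finite limits.

A \emph{model} is a contextual category with a unit type, $\Sigma$-types, $\Pi$-types with the $\eta$-rule, identity types and function extensionality \cite[Appendix B]{KL21}. It \emph{presents} its localization at the homotopy equivalences. This $\infty$-category is locally Cartesian closed, and its finite limits and dependent products are computed by the type constructors \cite{Kap17}. A \emph{universe} in a model is a closed type $U$ whose terms in each context are identified, compatibly with substitution, with some of the types in that context. It is \emph{strictly closed} under a constructor if the constructor sends types in $U$ to types in $U$.

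\begin{definition}
Let $\E$ be a locally Cartesian closed $\infty$-category. A \emph{universe} of $\E$ is a class $\cS$ of morphisms with the following properties.
\begin{itemize}[leftmargin=*]
\item It contains the equivalences, and is closed under pullback, composition, diagonals and dependent products.
\item The presheaf sending $\Gamma$ to the space of morphisms in $\cS$ with codomain $\Gamma$ is represented by an object $u_\cS$.
\end{itemize}
An object $X$ is \emph{$\cS$-small} if $X\to 1$ is in $\cS$. We call $\E$ an \emph{elementary $\infty$-topos} if it has finite colimits and a subobject classifier $\Omega$, and every morphism lies in a universe closed under finite colimits in each slice \cite{Shu17,Ras18}.
\end{definition}

An elementary $\infty$-topos has a natural number object $\bN$, meaning an initial object among objects with a point and an endomorphism \cite{Ras21a}. We call a universe \emph{ample} if it is closed under finite colimits in each slice and $\Omega$ and $\bN$ are small for it. A universe containing a finite coproduct of morphisms contains each of them. Hence the ample universes form a directed family containing every morphism.

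The recursive higher inductive types on Rasekh's list are instances of a single one, taken from \cite[Section 2.2]{RSS20}.

\begin{definition}\label{def:saturation}
Let $X$ be a type and $f_i\colon B_i\to C_i$ a family of maps indexed by a type $I$. The \emph{saturation} of $X$ at $f$ is the higher inductive type $H$ with constructors
\[
\eta\colon X\to H,\qquad \ext\colon\prod_{i:I}(B_i\to H)\to C_i\to H,\qquad \prod_{i,g,b}\ext(i,g,f_ib)=g(b).
\]
We also allow finitely many families, each with its own constructors, and suppress this in the notation. For $g\colon B_i\to Y$ put
\[
\Ext_Y(i,g)=\sum_{e\colon C_i\to Y}\prod_{b}e(f_ib)=g(b).
\]
An \emph{algebra} is a type $Y$ with $\eta\colon X\to Y$ and $\sigma\colon\prod_{i,g}\Ext_Y(i,g)$. A map $h\colon Y\to Y'$ induces maps $h_*\colon\Ext_Y(i,g)\to\Ext_{Y'}(i,hg)$, and the type of homomorphisms is
\[
\Hom(Y,Y')=\sum_{h\colon Y\to Y'}\Big(\prod_x h(\eta x)=\eta'x\Big)\times\Big(\prod_{i,g}h_*\sigma(i,g)=\sigma'(i,hg)\Big).
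\]
\end{definition}

\begin{example}\label{ex:saturation}
There are three special cases of interest. The last two presuppose finite colimits.
\begin{enumerate}[leftmargin=*]
\item The \emph{James construction} on a pointed type $A$ is the saturation of $1$ at the base point $1\to A$.
\item For $n\geq-1$, the \emph{$n$-truncation} is the saturation at $S^{n+1}\to1$ \cite[Section 7.3]{Uni13}.
\item The \emph{localization} at $f$ is the saturation at the maps $f_i$ and their codiagonals $C_i\sqcup_{B_i}C_i\to C_i$. Localization at $A\to1$ is called \emph{nullification} at $A$.
\end{enumerate}
In (2) a type admits a structure $\sigma$ exactly when it is $n$-truncated. In (3) it admits one exactly when it is \emph{local}, meaning that each $Y^{C_i}\to Y^{B_i}$ is an equivalence; indeed, a map is an equivalence if it and its diagonal have sections. In both cases all the types $\Ext_Y(i,g)$ are then contractible. So homomorphisms are simply maps under $X$, and an initial algebra is a reflection of $X$ into the $n$-truncated or local types.
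\end{example}

By an \emph{inductive constructor} we mean one of the following: the empty type, sums, pushouts, natural numbers, W-types, saturations, or one of the special cases in Example~\ref{ex:saturation}. A model \emph{supports} it if the rules of \cite{Uni13} hold. That is, there is dependent elimination into all types, everything is strictly stable under substitution, and the computation rules are judgmental for point constructors and propositional for path constructors.

Each inductive constructor comes with a notion of algebra and a type $\Hom$ of homomorphisms. These are built from $\Sigma$-, $\Pi$- and identity types, so they make sense in the slices of a locally Cartesian closed $\infty$-category.

\begin{definition}\label{def:has}
A locally Cartesian closed $\infty$-category $\E$ \emph{has} an inductive constructor if for every $\Gamma$ and all parameters in $\E_{/\Gamma}$ there is an algebra $H$ in $\E_{/\Gamma}$ with the following property: for every $\Delta\to\Gamma$ and every algebra $Y$ over $\Delta$, the object $\Hom(\Delta^*H,Y)$ of $\E_{/\Delta}$ is terminal. A universe $\cS$ is \emph{closed} under the constructor if $H\to\Gamma$ is in $\cS$ whenever the types among the parameters are.
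\end{definition}

\subsection{Which Constructors are Modeled}
We now make \eqref{slogan} precise. The first result says that coherence is no obstacle.

\begin{theorem}\label{thm:coherence}
Every locally Cartesian closed $\infty$-category $\E$ is presented by a model $\bT(\E)$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item For each universe $\cS$ of $\E$ and each $n<\omega$ there is a univalent universe $U_{n,\cS}$, strictly closed under the unit type and $\Sigma$-, $\Pi$- and identity types. Its types present exactly the morphisms of $\cS$, and every type presenting such a morphism lies in $U_{n,\cS}$ for some $n$.
\item If $n\leq m$ and $\cS\subseteq\cS'$, then every type in $U_{n,\cS}$ is in $U_{m,\cS'}$. If $n<m$ and $u_\cS$ is $\cS'$-small, then $U_{n,\cS}:U_{m,\cS'}$.
\item $\bT(\E)$ supports every inductive constructor that $\E$ has. If $\cS$ is closed under the constructor, then every $U_{n,\cS}$ is strictly closed under it.
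\end{enumerate}
\end{theorem}

Next we turn to existence. Given a Grothendieck $\infty$-topos $\X$ and a filter $\Phi$ of $(-1)$-truncated objects, the \emph{filter quotient} $\X_\Phi$ is the filtered colimit of the slices $\X_{/U}$, for $U\in\Phi$. It is an elementary $\infty$-topos, and the functors $\X_{/U}\to\X_\Phi$ preserve finite limits and colimits, dependent products, the subobject classifier and universes \cite{Ras21b}.

\begin{theorem}\label{thm:existence}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Every elementary $\infty$-topos has the empty type, sums, pushouts, natural numbers, W-types, $n$-truncations and James constructions. Every ample universe is closed under them.
\item Every filter quotient of a Grothendieck $\infty$-topos has saturations, and each morphism lies in an ample universe closed under them.
\end{enumerate}
\end{theorem}

The first part cannot be extended to localizations.

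\begin{theorem}\label{thm:counter}
There is an elementary $\infty$-topos $\E$ with objects $\mathbf A$ and $\mathbf X$ such that $\mathbf X$ has no reflection into the $\mathbf A$-null objects. Moreover, $\bT(\E)$ validates the law of excluded middle and the axiom of choice.
\end{theorem}

Together these give the main result.

\begin{theorem}\label{thm:main}
Consider the following table.
\begin{center}
\normalfont
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{4.6cm}|p{8.2cm}|}
\hline
\textbf{$\infty$-Category} & \textbf{Type Constructors}\\ \hline
Locally Cartesian closed & unit type, $\Sigma$-, $\Pi$- and identity types, function extensionality\\ \hline
Elementary $\infty$-topos & empty type, Booleans, sums, pushouts (hence finite cell complexes), natural numbers, W-types, $n$-truncations, James constructions\\ \hline
Any filter quotient of a Grothendieck $\infty$-topos & localizations, and all other saturations\\ \hline
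\end{tabular}
\end{center}
\begin{enumerate}[leftmargin=*]
\item An $\infty$-category from the first column is presented by a model that supports the constructors in its row and in the preceding rows.
\item In the last two rows the model has a directed cumulative family of univalent universes that contains every type and satisfies propositional resizing. Each of these universes is strictly closed under all the constructors in \textup{(1)}.
\item An elementary $\infty$-topos is presented by a model supporting the first two rows and localizations if and only if it has localizations. There is one that is presented by no model supporting nullifications.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:grothendieck}
Take $\Phi=\{1\}$. Then every Grothendieck $\infty$-topos is presented by a model whose univalent universes are strictly closed under pushouts, W-types, truncations, James constructions and localizations.
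\end{example}

\begin{example}
The underlying $\infty$-category of a filter quotient model category is the corresponding filter quotient $\infty$-category \cite{Ras25a}. So the last row covers the quotients of type-theoretic model topoi in \cite{Ras25b}, such as the ultrapowers of the $\infty$-category of spaces. It applies equally to germs of sheaves at a point of any topological space, and there is no need to realize the filter by strict subterminal objects of a model category.
\end{example}

The example in Theorem~\ref{thm:counter} also has a syntactic consequence.

\begin{corollary}\label{cor:independent}
Consider the type theory with the constructors of the first two rows, cumulative univalent universes $U_0:U_1:\cdots$ closed under them, propositional resizing, excluded middle and choice. For no $n$ does it prove the following statement.
\begin{quote}
For all $A,X:U_0$ there exist an $A$-null type $L:U_n$ and a map $X\to L$ such that $(L\to Y)\to(X\to Y)$ is an equivalence for every $A$-null $Y:U_n$.
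\end{quote}
\end{corollary}

\begin{remark}
We note the limits of these results. The model $\bT(\E)$ is a contextual category; unlike \cite{Ras25b}, we do not produce a Quillen model category. We do not extend the equivalences of \cite{Mar26,Pet26} to models with higher inductive types. For higher inductive types other than our inductive constructors we prove only the reduction in Theorem~\ref{thm:strict}. Finally, the object $\mathbf A$ is $\infty$-connected, and we do not know whether a hypercomplete elementary $\infty$-topos can lack localizations.
\end{remark}

\section{Technicalities and Proofs}\label{sec:technicalities}
We construct the model and its universes in Subsection~\ref{subsec:universes} and add the inductive constructors in Subsection~\ref{subsec:strict}. Subsections~\ref{subsec:algebras} and~\ref{subsec:counter} treat existence and non-existence of initial algebras. The pieces are assembled in Subsection~\ref{subsec:proofs}.

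\subsection{Univalent Universes}\label{subsec:universes}
Fix a locally Cartesian closed $\infty$-category $\E$ and a small fibrant simplicial category $\mathbf C$ whose coherent nerve is equivalent to $\E$. Let $\cM$ be the category of simplicial presheaves on $\mathbf C$, with the injective model structure. It presents the presheaf $\infty$-category $\PSh(\E)$ \cite[Proposition 4.2.4.4]{Lur09}. We write $y$ for both Yoneda embeddings.

As a category, $\cM$ is the topos of presheaves on its small full subcategory of objects $y(c)\otimes\Delta^k$. An object is \emph{$\lambda$-small} if it has fewer than $\lambda$ elements, and a map is $\lambda$-small if its fiber over each element has fewer than $\lambda$ elements. We use the following result; realignment is the property of universes established on the way to \cite[Theorem 5.22]{Shu19}.

\begin{theorem}[{\cite[Sections 5, 6 and 8]{Shu19}}]\label{thm:shulman}
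$\cM$ is a right proper simplicial model category whose cofibrations are the monomorphisms. Composites, dependent products and simplicial path objects of fibrations interpret $\Sigma$-types, $\Pi$-types with function extensionality, and identity types. For every sufficiently large inaccessible $\lambda$ there are a fibrant object $V$ and a univalent $\lambda$-small fibration $\El\to V$ satisfying \emph{realignment}: if $A\to B$ is a monomorphism and $Z\to B$ is a $\lambda$-small fibration, then every pullback square from $Z|_A\to A$ to $\El\to V$ extends to a pullback square from $Z\to B$.
\end{theorem}

Call such a $V$ a \emph{$\lambda$-universe}. Fix an inaccessible $\lambda_0$ so large that the theorem applies from $\lambda_0$ on, $\mathbf C$ is $\lambda_0$-small, and every $y(c)$ has a $\lambda_0$-small fibrant replacement.

\begin{lemma}\label{lem:tower}
There are increasing inaccessibles $\lambda_\alpha$ and $\lambda_\alpha$-universes $V_\alpha$, for $\alpha\leq\omega+1$, such that for $\alpha<\beta$ the object $V_\alpha$ is a $\lambda_\beta$-small subobject of $V_\beta$ and its fibration $\El$ is the restriction of that of $V_\beta$.
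\end{lemma}

\begin{proof}
Given the $V_\alpha$ for $\alpha<\beta$, choose $\lambda_\beta$ above their sizes and the $\lambda_\alpha$, and choose a $\lambda_\beta$-universe $V'$. By realignment there are compatible maps $V_\alpha\to V'$ classifying $\El$. Factor the induced map $\bigcup_{\alpha<\beta}V_\alpha\to V'$ as a monomorphism followed by a trivial fibration $V_\beta\to V'$, and pull $\El$ back to $V_\beta$. Fibrancy and univalence pass to $V_\beta$. So does realignment, since $V_\beta\to V'$ lifts against monomorphisms.
\end{proof}

\begin{lemma}\label{lem:codes}
Let $\gamma\leq\omega+1$ and let $(\Theta_\alpha)_{\alpha\leq\gamma}$ be an increasing chain of subobjects of $\Theta_\gamma$. Let $Z\to\Theta_\gamma$ be a fibration that is $\lambda_\alpha$-small over each $\Theta_\alpha$. Then $Z$ is classified by a map sending each $\Theta_\alpha$ into $V_\alpha$.
\end{lemma}

\begin{proof}
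By induction on $\alpha$, apply realignment for $V_\alpha$ along $\bigcup_{\beta<\alpha}\Theta_\beta\to\Theta_\alpha$.
\end{proof}

We now define the \emph{ambient theory}. Its contexts are the objects of $\cM$, and its types in context $\Gamma$ are the maps $\Gamma\to V_{\omega+1}$. As in \cite[Section 1.4]{KL21}, a type constructor is given by a classifying map on the \emph{generic context} of its parameters, and its terms are likewise chosen once, on the generic contexts of their premises. This makes everything strictly stable under substitution.

For the unit type and $\Sigma$-, $\Pi$- and identity types, let $\Theta_\alpha$ be the object of parameters taken from $V_\alpha$, and choose the classifying maps by Lemma~\ref{lem:codes}. Then each $V_\alpha$ with $\alpha\leq\omega$ is a univalent universe of the ambient theory, strictly closed under these constructors.

Let $\cS$ be a pullback-stable class of morphisms of $\E$. A map in $\PSh(\E)$ is \emph{$\cS$-representable} if all its pullbacks to representables lie in $y(\cS)$. Define $V_\alpha^\cS\subseteq V_\alpha$ by letting $V_\alpha^\cS(c)$ be the union of those components of $V_\alpha(c)$ whose vertices $y(c)\to V_\alpha$ classify $\cS$-representable maps. A map $\Gamma\to V_\alpha$ factors through $V_\alpha^\cS$ exactly when the fibration it classifies is $\cS$-representable. In particular, this depends only on the homotopy type of the fibration. When $\cS$ consists of all morphisms we write $R_\alpha$ for $V_\alpha^\cS$, and we put $R=R_\omega$.

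\begin{lemma}\label{lem:subuniverse}
Let $\cS$ be a universe of $\E$ or the class of all morphisms.
\begin{enumerate}[leftmargin=*]
\item $V_\alpha^\cS$ is fibrant and univalent, and is strictly closed under the unit type and $\Sigma$-, $\Pi$- and identity types.
\item $V_\alpha^\cS$ presents the presheaf sending $c$ to the space of morphisms in $\cS$ with codomain $c$. The inclusions $V_\alpha^\cS\to V_\beta^\cS$ are weak equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trivial cofibrations are objectwise surjective on components, so they lift against $V_\alpha^\cS\to V_\alpha$. This inclusion is thus a fibration and objectwise an inclusion of components, which gives fibrancy and univalence. Closure can be checked over representables. There it holds because $y\colon\E\to\PSh(\E)$ preserves finite limits and dependent products, and $\cS$ is closed under the corresponding operations.

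(2) By univalence, $\Map(y(c),V_\alpha)$ is a union of components of the space of objects of $\PSh(\E)_{/y(c)}$; see \cite{GK17} or \cite[Section 5]{AP25}. It contains every map between representables, since the mapping path object presents such a map by a fibration between $\lambda_0$-small objects. By definition $V_\alpha^\cS$ selects the components of the maps in $\cS$.
\end{proof}

\begin{definition}
$\bT(\E)$ is the contextual category whose contexts are obtained from $1$ by iterated extension, and whose types in context $\Gamma$ are the maps $\Gamma\to R$ that factor through $R_n$ for some $n<\omega$.
\end{definition}

\begin{proposition}\label{prop:model}
$\bT(\E)$ is a model presenting $\E$, and the objects $U_{n,\cS}=V_n^\cS$ satisfy parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:coherence}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subuniverse}, $\bT(\E)$ inherits its type constructors from the ambient theory. Up to isomorphism, its contexts are the fibrant objects of $\cM$ that present representables and are $\lambda_n$-small for some $n$. They span a simplicial category whose coherent nerve is the essential image of $y$, and so is equivalent to $\E$. This simplicial category is closed under cotensors with $\Delta^1$. Hence its coherent nerve is the localization of its underlying category at the homotopy equivalences, by the dual of \cite[Proposition 1.3.4.7]{Lur17}.

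The object $V_n^\cS$ is fibrant and $\lambda_{n+1}$-small, and it presents $y(u_\cS)$. It is therefore classified by a point of $R_{n+1}$, which lies in $V_{n+1}^{\cS'}$ whenever $u_\cS$ is $\cS'$-small. The other assertions follow from Lemma~\ref{lem:subuniverse} and the definition of $V_n^\cS$.
\end{proof}

\subsection{Strict Computation Rules}\label{subsec:strict}
The Yoneda embedding does not preserve colimits, so the higher inductive types of $\cM$ are of no use for $\bT(\E)$. What $\E$ provides are types whose computation rules hold up to paths. We show that such a type can be replaced by an equivalent one, of the same size, whose point constructors compute judgmentally. The path constructors play no role in this, so we can be very liberal about them.

We write $=$ for identity types and $\equiv$ for equality in the topos $\cM$.

\begin{definition}
A \emph{specification} in a context $\Theta$ of the ambient theory consists of two parts.
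\begin{enumerate}[leftmargin=*]
\item Finitely many \emph{point constructors}, the $j$-th given by a type $A_j:R$ and a finite, possibly empty, list $B_j$ of families $A_j\to R$. We write $B_j(a)\to X$ for the product of the corresponding function types, and $F_j(X)=\sum_{a:A_j}(B_j(a)\to X)$.

A \emph{prealgebra} is a type $H:R$ with maps $c_j\colon F_j(H)\to H$. A \emph{displayed prealgebra} is a family $P\colon H\to R$ with terms $d_j(a,g,q):P(c_j(a,g))$, for $q:\prod_bP(gb)$. Its type of sections is
\[
\Sec(P,d)=\sum_{s:\prod_xP(x)}\ \prod_{j}\prod_{a,g}s(c_j(a,g))=d_j(a,g,sg).
\]
\item Arbitrary ambient type families $K$, $K'$ and $K''$. Here $K$ depends on a prealgebra $(H,c)$; $K'$ depends in addition on $k:K$ and on $(P,d)$; and $K''$ depends in addition on $m:K'$ and on an element of $\Sec(P,d)$.
\end{enumerate}
A \emph{typal solution} consists of $(H,c)$, a term $k:K$, and a term assigning to all $(P,d,m)$ a section $(s,\beta):\Sec(P,d)$ and an element of $K''(s,\beta)$. It is \emph{strict} if $s(c_j(a,g))\equiv d_j(a,g,sg)$ and $\beta$ consists of reflexivities.
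\end{definition}

Every inductive constructor has a specification, in which $K$ lists the path constructors, $K'$ their methods, and $K''$ their computation rules. For example, a saturation has two point constructors: $\eta$, with $A_1=X$ and the empty list, and $\ext$, with $A_2=\sum_iC_i$ and $B_2(i,c)=B_i$. When $\beta$ consists of reflexivities, $K''$ gives the propositional computation rules of \cite{Uni13}.

\begin{theorem}\label{thm:strict}
Let $\Theta_0\subseteq\Theta_1\subseteq\dots\subseteq\Theta$ in $\cM$, and let a specification in context $\Theta$ have a typal solution $H$. Suppose that $A_j$, $B_j$ and $H$ take values in $R_n$ over each $\Theta_n$. Then there is a strict solution $H'$, equivalent to $H$, that takes values in $R_n$ over each $\Theta_n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the type.} We use the internal language of the topos $\cM_{/\Theta}$. Taking coproducts in this topos, we combine the $F_j$ into one polynomial functor $F(X)=\sum_{a\in A}X^{B(a)}$, and the $c_j$ into one map $c\colon F(H)\to H$. Let $X^+$ denote the partial map classifier of $X$, that is, the object of partial elements of $X$.

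The functor $X\mapsto H\times F(X)^+$ is polynomial, with shapes $H\times A^+$. Let $W$ be its initial algebra. We write its elements as $\langle p,\zeta\rangle$ with $p\in H$ and $\zeta\in F(W)^+$, and put $\pi\langle p,\zeta\rangle=p$. Define recursively that $\langle p,\zeta\rangle$ is \emph{good} if the following holds: whenever $\zeta$ is defined, with value $(a,g)$, all the $g(b)$ are good and $p\equiv c(a,\pi g)$. Let $H'\subseteq W$ consist of the good elements, and define
\[
c'\colon F(H')\to H',\qquad c'(a,g)=\langle c(a,\pi g),(a,g)\rangle .
\]
Then $\pi c'\equiv c\circ F(\pi)$.

By construction, the fiber of $\pi\colon H'\to H$ over $p$ is the partial map classifier of the fiber of $c\circ F(\pi)$ over $p$. Partial map classifiers are injective objects. Hence $\pi$ lifts against all monomorphisms, so it is a trivial fibration. In particular $H'\to\Theta$ is a fibration.

This fibration is $\lambda_n$-small over $\Theta_n$. Indeed, after pulling back along an element of $\Theta_n$ we are in the presheaves on a category of size less than $\lambda_n$, and our polynomial functor has $\lambda_n$-small shapes and positions. As $\lambda_n$ is inaccessible, the functor preserves $\lambda_n$-small objects, and it preserves $\mu$-filtered colimits for some regular $\mu<\lambda_n$. Its initial algebra is its $\mu$-th iterate on $\emptyset$, which is $\lambda_n$-small. Likewise $H'$ is $\lambda_\omega$-small over $\Theta$.

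By Lemma~\ref{lem:codes}, $H'$ has a classifying map that sends $\Theta_n$ into $V_n$. Since $H'$ is equivalent to $H$, this map sends $\Theta$ into $R$ and $\Theta_n$ into $R_n$.

\emph{Step 2: the higher structure.} The equivalence $\pi$ commutes with the point constructors. By univalence of $R$ and function extensionality, $(H',c')=(H,c)$ in the ambient type of prealgebras. Transport along this path makes $(H',c')$ a typal solution.

\emph{Step 3: the eliminator.} Extend the context $\Theta$ by variables $P$, $d$ and $m$. Step 2 gives a section $(s_0,\beta_0)$ and an element of $K''(s_0,\beta_0)$. It suffices to find $s$ that satisfies the computation rules strictly, together with a path $(s_0,\beta_0)=(s,\refl)$ in $\Sec(P,d)$. We can then transport the element of $K''$ along that path. We omit the index $j$.

Consider the contractible types
\[
Q(x)=\sum_{p:P(x)}s_0(x)=p,\qquad\text{with centers } t_0(x)=(s_0(x),\refl).
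\]
For each $(a,g)$ the type $\prod_bQ(gb)$ is contractible, with center $t_0g$. So there are paths
\[
e(a,g,q)\colon s_0(c'(a,g))=d(a,g,\pr_1q),\qquad q:\textstyle\prod_bQ(gb),
\]
with $e(a,g,t_0g)=\beta_0(a,g)$. Setting $D(a,g,q)=(d(a,g,\pr_1q),e(a,g,q))$ makes $(Q,D)$ a displayed prealgebra, and we have a map
\[
\rho\colon\Sec(Q,D)\to\Sec(P,d),\qquad(t,\gamma)\mapsto(\pr_1t,\mathrm{ap}_{\pr_1}\gamma).
\]
The domain of $\rho$ is contractible, because the $Q(x)$ are. By path induction, $\mathrm{ap}_{\pr_1}$ sends the path from $t_0(x)$ to any $(p,e):Q(x)$ to $e$. Hence $\rho$ sends the section with first component $t_0$ to $(s_0,\beta_0)$, up to a path. It follows that \emph{every} value of $\rho$ is connected to $(s_0,\beta_0)$ by a path.

It remains to find a strict section of $Q$. As a family of contractible types, $Q$ is a trivial fibration. Lifting against the monomorphism $Q(x)\to Q(x)^+$ gives retractions $r_x\colon Q(x)^+\to Q(x)$. Define $t(x)\in Q(x)$ by recursion on the tree $x=\langle p,\zeta\rangle$, as follows. If $\zeta$ is defined, with value $(a,g)$, then $x\equiv c'(a,g)$ since $x$ is good, and so $D(a,g,tg)$ lies in $Q(x)$. This describes a partial element of $Q(x)$ with the same domain of definition as $\zeta$. Let $t(x)$ be its image under $r_x$.

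For $x=c'(a,g)$ the partial element is total, so $t(c'(a,g))\equiv D(a,g,tg)$. Therefore $s=\pr_1t$ satisfies the computation rules strictly, and $(s,\refl)\equiv\rho(t,\refl)$ is connected to $(s_0,\beta_0)$.
\end{proof}

To apply the theorem we need typal solutions over the generic context, which is not representable. We obtain them from the uniqueness of initial algebras. In the ambient theory, fix an inductive constructor with parameters in $R$. An algebra $H$ in $R$ is \emph{initial} if $\Hom(H,Y)$ is contractible for every algebra $Y$ in $R$.

\begin{lemma}\label{lem:initial}
The type of initial algebras is a proposition, and every initial algebra is a typal solution of the corresponding specification.
\end{lemma}

\begin{proof}
This is the argument of \cite{AGS17,Soj15}. It is the same for all constructors, and we give it for saturations. There are identity and composite homomorphisms with the expected underlying maps. So the homomorphism between two initial algebras is an equivalence of types. By univalence we may assume that it is the identity map, and then its remaining data identify the two algebra structures. Since being initial is a proposition, the first claim follows.

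Let $H$ be initial and let $P\colon H\to R$. For $\epsilon=(e,p):\Ext_H(i,g)$ and $q:\prod_bP(gb)$, let $\Ext^P(\epsilon,q)$ be the type of $e':\prod_cP(ec)$ together with dependent paths from $e'(f_ib)$ to $q(b)$ over $p(b)$. The methods of the eliminator are terms $\eta^P(x):P(\eta x)$ and $\sigma^P(i,g,q):\Ext^P(\sigma(i,g),q)$. Since
\[
\Ext_{\sum P}(i,(g,q))\simeq\sum_{\epsilon:\Ext_H(i,g)}\Ext^P(\epsilon,q),
\]
they make $\sum P$ an algebra. A map into $\sum P$ is a map into $H$ with a section over it, and a path in a $\Sigma$-type is a path with a dependent path over it. Regrouping accordingly exhibits $\Hom(H,\sum P)$ as the total type of a family over $\Hom(H,H)$. Its fiber at the identity is the type of $s:\prod_xP(x)$ with paths
\[
s(\eta x)=\eta^P(x),\qquad s_*\sigma(i,g)=\sigma^P(i,g,sg),
\]
where $s_*(e,p)=(se,\mathrm{apd}_sp)$. Both types of homomorphisms are contractible, so this fiber is contractible. The two components of the last path are the computation rules for $\ext$ and for the path constructor.
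\end{proof}

\begin{proposition}\label{prop:support}
Part \textup{(3)} of Theorem~\ref{thm:coherence} holds.
\end{proposition}

\begin{proof}
Fix a constructor that $\E$ has. We treat those in Example~\ref{ex:saturation} last, so that the sums and pushouts occurring in their specifications are available. Let $\Theta$ be the object of parameters with types in $R$, and $\Theta_n$ the subobject of those with types in $R_n$. Let $\Init\to\Theta$ be the fibration of initial algebras.

A vertex $y(c)\to\Theta$ presents parameters in $\E_{/c}$. By Lemma~\ref{lem:subuniverse}, the algebra $H$ of Definition~\ref{def:has} is presented by an algebra in $R$ over $y(c)$. It is initial in the ambient sense: contractibility of $\Hom(H,Y)$ for the generic $Y$ can be checked over representables $y(c')$, where $Y$ presents an algebra in $\E_{/c'}$. So $\Init\to\Theta$ is objectwise surjective on vertices. It is a family of propositions by Lemma~\ref{lem:initial}, hence a trivial fibration.

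Let $\Init_n\subseteq\Init|_{\Theta_n}$ be the subobject where the carrier lies in $R_n$. Its inclusion is the pullback of the weak equivalence $\Theta_n\times R_n\to\Theta_n\times R$ along a fibration, so it is a weak equivalence by right properness. As $R_n$ is fibrant, $\Init_n\to\Theta_n$ is a fibration, and hence a trivial fibration. We can thus choose compatible sections of the maps $\Init_n\to\Theta_n$ by induction, and extend their union to a section of $\Init\to\Theta$.

By Lemma~\ref{lem:initial} this section is a typal solution satisfying the hypothesis of Theorem~\ref{thm:strict}. The resulting strict solution $H'$ is defined on the generic context, preserves each $R_n$, and eliminates into all families in $R$. It therefore interprets the constructor in $\bT(\E)$.

Finally, suppose $\cS$ is closed under the constructor and the parameters lie in $V_n^\cS$. Then $H'$ lies in $V_n$, and it is $\cS$-representable because it is equivalent to the initial algebra. So it lies in $V_n^\cS$.
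\end{proof}

\subsection{Initial Algebras}\label{subsec:algebras}
In this subsection $\E$ is an elementary $\infty$-topos and $\cS$ an ample universe. Finite colimits in $\E$ are stable under pullback. So is the natural number object, since the right adjoint of a pullback functor lifts to objects with a point and an endomorphism. Hence $\E$ has the empty type, sums, pushouts and natural numbers, and $\cS$ is closed under them.

By Propositions~\ref{prop:model} and~\ref{prop:support}, we may now reason in $\bT(\E)$ with these constructors. Every monomorphism is a pullback of the diagonal of $\Omega$, and so lies in $\cS$. Thus the propositions in each $U_{n,\cS}$ form a type presenting $\Omega$, and propositional resizing holds.

\begin{proposition}\label{prop:w}
$\E$ has W-types and $n$-truncations, and $\cS$ is closed under them.
\end{proposition}

\begin{proof}
We argue in $\bT(\E)$, with $U=U_{0,\cS}$. By \cite[Section 7]{Rij17}, a univalent universe that contains $\bN$ and is closed under pushouts contains the $n$-truncation of each of its types, with the universal property for $n$-types of any size. By Example~\ref{ex:saturation}, this is the required initial algebra. Every parameter in $\E$ lies in some ample universe, so this proves the claim for truncations.

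For W-types we use that every indexed polynomial functor has a fixed point, namely the limit of its iterates on the terminal family \cite{ACS15}. It lies in any universe containing $\bN$ and the data of the functor. Given $A:U$ and $B\colon A\to U$, choose $M:U$ with an equivalence $\node\colon\sum_a(B(a)\to M)\simeq M$.

Let $\wf\colon M\to\Omega$ be the intersection of all predicates that hold at $\node(a,g)$ whenever they hold at every $g(b)$. By the Knaster--Tarski argument, $\wf(\node(a,g))$ is equivalent to $\prod_b\wf(gb)$. So $W=\sum_m\wf(m)$ lies in $U$, and $\node$ restricts to an equivalence $\sum_a(B(a)\to W)\simeq W$. By resizing, $W$ satisfies induction for all families of propositions.

Now let $P$ be any family over $W$, with $d(a,g,q):P(\node(a,g))$ for $q:\prod_bP(gb)$. Taking a fixed point again, choose a family $G$ over $\sum_wP(w)$ with
\[
G(v)\simeq\sum_{a,g,q}\big(v=(\node(a,g),d(a,g,q))\big)\times\prod_bG(gb,qb),
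\]
and put $\bar G(w)=\sum_{p:P(w)}G(w,p)$. Summing over $p$ and using that $\node$ is an equivalence, we obtain an equivalence
\[
\prod_b\bar G(gb)\simeq\bar G(\node(a,g))
\]
that sends $(qb,\gamma b)_b$ to a pair with first component $d(a,g,q)$.

Contractibility is a proposition, so by induction every $\bar G(w)$ is contractible. Let $s(w)$ be the first component of its center. The equivalence preserves centers, which gives $s(\node(a,g))=d(a,g,sg)$. Thus $W$ satisfies the induction principle with a propositional computation rule, and this is equivalent to initiality \cite{AGS17}.
\end{proof}

We turn to saturations. Fix parameters $f$ and $X$ in a slice of $\E$, combining several families into one if necessary. Let $TY$ be the pushout of
\[
Y\longleftarrow\sum_iY^{B_i}\times B_i\longrightarrow\sum_iY^{B_i}\times C_i,
\]
with its canonical map $j\colon Y\to TY$. Let $\cP$ be the comma $\infty$-category of triples $P=(Z,Y,a\colon TZ\to Y)$. Write $\partial P$ for the arrow $aj\colon Z\to Y$, and call $P$ \emph{total} if $\partial P$ is an equivalence. Colimits in $\cP$ are given by
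\begin{equation}\label{eq:colim}
\colim(Z_k,Y_k)=\Big(\colim Z_k,\ T(\colim Z_k)\sqcup_{\colim TZ_k}\colim Y_k\Big).
\end{equation}
They are computed componentwise when $T$ preserves the colimit of the $Z_k$.

A total object is an object $Y$ with a retraction of $j$, that is, with a structure $\sigma$ as in Definition~\ref{def:saturation}. A morphism of total objects consists of maps $h_0,h_1$ and a homotopy $h_1a\simeq a'Th_0$. By the pushout description of $TY$, this homotopy amounts to a path $h_1\simeq h_0$ and, given that path, identifications $h_*\sigma(i,g)=\sigma'(i,hg)$. So the total objects under
\[
P_0=(\emptyset,\ X\sqcup T\emptyset)
\]
are the algebras, and their mapping spaces are the spaces of sections of $\Hom$. To verify Definition~\ref{def:has} we therefore need a reflection of $P_0$ into the total objects that remains one after every pullback.

\begin{lemma}\label{lem:step}
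There is a functor $S\colon\cP\to\cP$ with a natural map $\tau\colon P\to SP$, built from $T$ and finite colimits, with the following properties.
\begin{enumerate}[leftmargin=*]
\item For total $Q$, the map $\tau^*\colon\Map(SP,Q)\to\Map(P,Q)$ is an equivalence.
\item The morphism of arrows $\partial\tau\colon\partial P\to\partial SP$ factors through the arrow $\id_Y$.
\end{enumerate}
In particular $S$ and $\tau$ commute with pullback to other slices.
\end{lemma}

\begin{proof}
The functor $\partial$ has the left adjoint $L(Z\to Y)=(Z,Y\sqcup_ZTZ)$. There is a morphism of arrows $\partial P\to\id_Y$ that is the identity on codomains. Define $SP$ as the pushout of
\[
P\longleftarrow L\partial P\longrightarrow L(\id_Y).
\]
If $Q$ is total, a map from an arrow to $\partial Q$ is determined by its effect on codomains. So $\Map(-,Q)$ inverts $L\partial P\to L(\id_Y)$, and hence its pushout $\tau$. Transposing the pushout square gives (2).
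\end{proof}

For the James construction we iterate $S$ along the internal natural numbers.

\begin{proposition}\label{prop:james}
$\E$ has James constructions, and $\cS$ is closed under them.
\end{proposition}

\begin{proof}
Let $A$ be a pointed $\cS$-small object of a slice. The construction below commutes with pullback, so it suffices to prove that it is a reflection, and we drop the slice from the notation. Here $TY=A\times Y$ preserves colimits, so colimits in $\cP$ are computed componentwise, and $P_0=(\emptyset,1)$.

Families of $\cS$-small objects of $\cP$ are classified by the object $\sum_{Z,Y:u_\cS}Y^{A\times Z}$. The functor $S$ preserves smallness and commutes with pullback, so it induces an endomorphism of this object. Recursion gives an $\cS$-small family $P$ over $\bN$ with $0^*P\simeq P_0$ and $\mathrm{succ}^*P\simeq SP$. Let $\mathbf P=\sum_\bN P$, formed componentwise, and let $t$ be the composite
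\[
\textstyle\sum_\bN P\xrightarrow{\ \tau\ }\sum_\bN\mathrm{succ}^*P\longrightarrow\sum_\bN P .
\]
Let $P_\infty$ be the coequalizer of $\id,t\colon\mathbf P\to\mathbf P$. It is $\cS$-small.

We claim that $P_\infty$ is total. By Lemma~\ref{lem:step}(2), $\partial t$ is a composite $\partial\mathbf P\xrightarrow{v}J\xrightarrow{w}\partial\mathbf P$ in the arrow category, where the arrow $J$ is an equivalence. In any $\infty$-category the coequalizer of $(\id,wv)$ agrees with that of $(\id,vw)$. Indeed, a map out of either is a pair of maps $p,q$ with homotopies $p\simeq qv$ and $q\simeq pw$. So $\partial P_\infty$ is a colimit of equivalences, and thus an equivalence.

Now let $Q$ be total. By local Cartesian closure there is an object $H$ over $\bN$ whose sections over $\Delta\to\bN$ are the morphisms $\Delta^*P\to\Delta^*Q$. By Lemma~\ref{lem:step}(1), $\tau^*\colon\mathrm{succ}^*H\to H$ is an equivalence over $\bN$. Its inverse gives an endomorphism $d$ of $H$ over $\mathrm{succ}$. The space $\Map(P_\infty,Q)$ is then the space of sections $h$ of $H\to\bN$ with a homotopy $h\circ\mathrm{succ}\simeq d\circ h$.

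Consider evaluation at $0$, a map $\Map(P_\infty,Q)\to\Map(P_0,Q)$. Its fiber over $h_0$ is the space of sections of $(H,h_0,d)\to(\bN,0,\mathrm{succ})$, which is contractible because $\bN$ is initial. So $P_\infty$ is the required reflection.
\end{proof}

In the presentable case we iterate transfinitely instead.

\begin{proposition}\label{prop:presentable}
A Grothendieck $\infty$-topos $\X$ has saturations. For every sufficiently large inaccessible $\kappa$, the relatively $\kappa$-compact morphisms form an ample universe closed under them.
\end{proposition}

\begin{proof}
Work in $\X_{/\Gamma}$. The functor $T$ is accessible. Choose a regular cardinal $\mu$ such that $T$ preserves $\mu$-filtered colimits and the $\mu$-compact objects generate. Put $P_{\alpha+1}=SP_\alpha$, and take colimits at limit ordinals. By Lemma~\ref{lem:step}(1), $\Map(P_\mu,Q)\simeq\Map(P_0,Q)$ for total $Q$.

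By \eqref{eq:colim}, $\partial P_\mu$ is the colimit of the arrows $\partial P_\alpha$ for $\alpha<\mu$. Mapping in from a $\mu$-compact object gives a filtered colimit of maps of spaces in which each transition $\alpha\to\alpha+1$ factors through an equivalence. Such a colimit is an equivalence, as one sees on homotopy groups. So $P_\mu$ is total. The sequence $P_\alpha$ commutes with pullback, so $P_\mu$ remains a reflection after every pullback.

For sufficiently large inaccessible $\kappa$, the relatively $\kappa$-compact morphisms form a universe \cite[Theorem 6.1.6.8]{Lur09}, \cite{LM19}, which is ample. Moreover, the $\kappa$-compact objects are then the sheaves with $\kappa$-small values on a fixed small category of generators. They are closed under finite limits, dependent products and $\kappa$-small colimits, they have $\kappa$-small mapping spaces, and each is $\nu$-compact for some $\nu<\kappa$.

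Suppose the parameters are relatively $\kappa$-compact. By pullback stability we may assume that $\Gamma$ is $\kappa$-compact, so that all the parameters are. There are fewer than $\kappa$ maps $G\to I$ from generators, up to homotopy. So the generators and all the objects $G\times_IB$ are $\mu$-compact for a single regular $\mu<\kappa$. Then $T$ preserves $\mu$-filtered colimits, and we may use this $\mu$ above. By induction every $P_\alpha$ with $\alpha\leq\mu$ has $\kappa$-compact components.
\end{proof}

\subsection{An Elementary $\infty$-Topos without Localizations}\label{subsec:counter}
The plan is to find a stable $\infty$-category in which the objects orthogonal to one fixed object are the algebras for the double dual functor. Families of objects in it form an elementary $\infty$-topos, and a nullification there would be a free algebra, which cannot exist for reasons of size.

Fix inaccessibles $\kappa_0<\kappa_1<\cdots$, and let \emph{small} refer to a further inaccessible above them. Below, $\kappa$ is one of the $\kappa_n$. Let $\D$ be the derived $\infty$-category of the field $k=\mathbb F_2$. Let $\D_\kappa$ consist of the complexes whose total homology has dimension less than $\kappa$. It is closed under $\kappa$-small limits and colimits and under the exact functor $M\mapsto M^{\vee\vee}$.

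\begin{definition}
Let $\A$ be the comma $\infty$-category of triples
\[
\big(M,\ N,\ (u,v)\colon M\oplus M^{\vee\vee}\to N\big),\qquad M,N\in\D,
\]
and let $\A_\kappa$ be the full subcategory where $M,N\in\D_\kappa$.
\end{definition}

The $\infty$-category $\A$ is stable. It has small limits, computed on $M$ and $N$. Passing to the fiber $N'$ of $(u,v)$ identifies $\A$ with the $\infty$-category of triples $(M,N',N'\to M\oplus M^{\vee\vee})$. So it also has small colimits, computed on $M$ and $N'$. It follows that $\A_\kappa$ is closed under $\kappa$-small limits and colimits. Its mapping spaces are $\kappa$-small, and it has at most $\kappa$ objects up to equivalence.

Let $\Fam(\A)$ be the $\infty$-category of pairs $(X,E)$, where $X$ is a small space and $E\colon X\to\A$. A morphism $(X,E)\to(Y,F)$ consists of a map $f\colon X\to Y$ and a map $\varphi\colon E\to f^*F$. Let $\E_\kappa$ be the full subcategory where $X$ is $\kappa$-small and $E$ takes values in $\A_\kappa$. Our example is
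\[
\E=\bigcup_n\E_{\kappa_n}.
\]

\begin{proposition}\label{prop:fam}
$\E$ is an elementary $\infty$-topos. It has ample universes $\cS_{\kappa_0}\subseteq\cS_{\kappa_1}\subseteq\cdots$ containing all morphisms, whose small objects are those of $\E_{\kappa_n}$, and such that $u_{\cS_{\kappa_n}}$ lies in $\E_{\kappa_{n+1}}$.
\end{proposition}

\begin{proof}
\emph{Limits and colimits.} A limit in $\Fam(\A)$ is formed by taking the limit of the base spaces, restricting the families to it, and taking their pointwise limit. A colimit is formed by taking the colimit of the bases, left Kan extending the families to it, and taking their pointwise colimit. Both preserve $\E_\kappa$ for $\kappa$-small diagrams. The terminal object is $(1,0)$, so the global points of $(Y,F)$ are the points of $Y$. Straightening over $Y$ gives
\begin{equation}\label{eq:slice}
\Fam(\A)_{/(Y,F)}\simeq\lim_{y\in Y}\Fam(\A_{/F_y}).
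\end{equation}

\emph{Dependent products.} Every morphism factors as $(X,E)\to(X,f^*F)\to(Y,F)$. Under \eqref{eq:slice}, pullback along the second map is restriction along $f$. Its right adjoint takes limits in $\Fam(\A_{/F_y})$ over the fibers of $f$.

For the first map, \eqref{eq:slice} lets us assume $X=1$. So let $\varphi\colon E\to F$ be a morphism of $\A$, with fiber $K$. By stability, $\varphi^*$ is an equivalence from $\A_{/F}$ to the $\infty$-category of objects of $\A_{/E}$ under $K$, and its inverse takes the cofiber of the map from $K$. Hence for $H\in\A_{/F}$ and $G\in\A_{/E}$ the restriction map
\[
\Map_{/E}(\varphi^*H,G)\to\Map_{/E}(K,G)
\]
has fiber $\Map_{/F}(H,\cofib(b))$ over $b\colon K\to G$, naturally in $H$. The right adjoint of pullback therefore sends a family $(Z,G)$ to the family
\[
(z,b)\mapsto\cofib(b)\quad\text{on the space of pairs } z\in Z,\ b\in\Map_{/E}(K,G_z).
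\]
These formulas show that $\Fam(\A)$ is locally Cartesian closed and that each $\E_\kappa$ is closed under dependent products.

\emph{Subobjects.} The diagonal of $(f,\varphi)$ is an equivalence exactly when $f$ is a monomorphism and $\fib(\varphi)=0$. So the subobjects of $(Y,F)$ are the unions of components of $Y$, and they are classified by $(\{0,1\},0)$.

\emph{Universes.} The fiber of $(f,\varphi)$ over a global point $y$ is $(X_y,\fib(\varphi))$. Let $\cS_\kappa$ consist of the morphisms all of whose fibers over global points lie in $\E_\kappa$. This class is pullback-stable. A morphism with codomain in $\E_\kappa$ belongs to it exactly when its domain is in $\E_\kappa$, because $\A_\kappa$ is closed under fibers and extensions. Composites, diagonals, dependent products and finite colimits in slices all commute with pullback to global points. So $\cS_\kappa$ is closed under them, since $\E_\kappa$ is. Every morphism of $\E$ lies in some $\cS_{\kappa_n}$.

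An object of $\A_{/F}$ is the same as an object $K$, its fiber, with a map $F\to\Sigma K$. Under this identification pullback becomes precomposition. So a morphism in $\cS_\kappa$ with codomain $(1,F)$ is the same as an object $(X,K)$ of $\E_\kappa$ with a map $F\to\lim_X\Sigma K$. Naturally in $F$, this is a map from $(1,F)$ to
\[
u_\kappa=\big(\E_\kappa^{\simeq},\ (X,K)\mapsto{\textstyle\lim_X}\Sigma K\big).
\]
By \eqref{eq:slice}, the value of either presheaf at $(Y,F)$ is the limit of its values at the $(1,F_y)$. So $u_\kappa$ classifies $\cS_\kappa$. We have $u_{\kappa_n}\in\E_{\kappa_{n+1}}$. Finally, the subobject classifier and the natural number object $(\bN,0)$ lie in $\E_{\kappa_0}$.
\end{proof}

We now define the two objects. In $\A$, put
\[
e=(k,\ k\oplus k^{\vee\vee},\ \id),\qquad e'=(0,k,0).
\]
For $c=(M,N,(u,v))$ we have $\Map(e,c)\simeq\Map(k,M)$ and $\Map(e',c)\simeq\Map(k,N)$. The inclusion of the first summand $k\to k\oplus k^{\vee\vee}$ defines a map $e'\to e$, which induces $u$ on these mapping spaces. Put
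\[
A=\bigoplus_{m\in\mathbb Z}\Sigma^m\cofib(e'\to e).
\]
Then $\Map(A,c)$ is contractible exactly when $u$ is an equivalence. Let $\mathbf A=(1,A)$ and $\mathbf X=(1,e)$. Both lie in $\E_{\kappa_0}$.

\begin{proposition}\label{prop:noreflection}
For no $n$ does $\mathbf X$ have a reflection into the $\mathbf A$-null objects of $\E_{\kappa_n}$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_n$. We have $(Y,F)\times\mathbf A=(Y,F\oplus A)$. So $(X,E)$ is $\mathbf A$-null exactly when $\Map(A,E_x)$ is contractible for all $x$, that is, when the component $u$ of each $E_x$ is an equivalence. The objects of $\A_\kappa$ with this property form the $\infty$-category of pairs $(M,\ M^{\vee\vee}\to M)$ with $M\in\D_\kappa$. Those under $e$ therefore form the $\infty$-category of algebras for the endofunctor
\[
M\mapsto k\oplus M^{\vee\vee}
\]
of $\D_\kappa$.

Suppose $\mathbf X\to(X,E)$ is a reflection. The objects $(Y,0)$ are null, so $\Map(X,Y)\simeq Y$ for all $\kappa$-small spaces $Y$. Hence $X$ is contractible. Mapping into the null objects $(1,c)$ now shows that $E$ is an initial algebra for this endofunctor.

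By Lambek's lemma, whose usual proof applies verbatim, the structure map $k\oplus M^{\vee\vee}\to M$ of an initial algebra is an equivalence. So the vector space $V=H_0(M)$ satisfies $V\cong k\oplus V^{**}$. If $V$ is finite, the right side has twice as many elements as the left. If $V$ is infinite, the right side has at least $2^{|V|}$ elements. Both are impossible.
\end{proof}

\subsection{The Proofs}\label{subsec:proofs}
We can now deduce the results of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Combine Propositions~\ref{prop:model} and~\ref{prop:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Part (1) consists of the opening paragraph of Subsection~\ref{subsec:algebras} and Propositions~\ref{prop:w} and~\ref{prop:james}.

For (2), parameters for a saturation in $\X_\Phi$ form a finite diagram, so they come from some $\X_{/U}$ with $U\in\Phi$. Let $H$ be the initial algebra there, given by Proposition~\ref{prop:presentable}. A map $\Delta\to\Gamma$ in $\X_\Phi$ and an algebra $Y$ over $\Delta$ are again finite data, so they come from some $\X_{/U'}$ with $U'\leq U$. There $\Hom(\Delta^*H,Y)$ is terminal. It remains terminal in $\X_\Phi$, because the projection preserves finite limits and dependent products.

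For large inaccessible $\kappa$, the images of the relatively $\kappa$-compact morphisms form an ample universe of $\X_\Phi$, and these universes contain all morphisms. Parameters in such a universe come from relatively $\kappa$-compact parameters in some $\X_{/U}$. Closure thus follows from Proposition~\ref{prop:presentable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\E$, $\mathbf A$ and $\mathbf X$ from Subsection~\ref{subsec:counter}. A reflection in $\E$ would lie in some $\E_{\kappa_n}$ and be a reflection there, contradicting Proposition~\ref{prop:noreflection}.

Excluded middle holds because $\Omega=1\sqcup1$. By the description of subobjects, a proposition holds in a context as soon as it holds at every global point. So it suffices to verify choice for closed types. The $0$-truncated objects of $\E$ are the pairs $(X,0)$ with $X$ a set. A map between two of them is surjective exactly when the underlying map of sets is, and then it has a section.
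\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) follow from Theorems~\ref{thm:coherence} and~\ref{thm:existence}. In the second row we use the $U_{n,\cS}$ for all ample $\cS$, and in the third row those for the universes $\cS$ constructed in the proof of Theorem~\ref{thm:existence}(2). Resizing was verified in Subsection~\ref{subsec:algebras}. Booleans are $1+1$, and finite cell complexes are iterated pushouts.

For (3), if $\E$ has localizations then $\bT(\E)$ supports them by Theorem~\ref{thm:coherence}. Conversely, in any model the rules for the localization $L$ of $X$ imply that $L$ is local and that $(L\to Y)\to(X\to Y)$ is an equivalence for every local $Y$ \cite[Section 2.2]{RSS20}. This holds in every context. So by Example~\ref{ex:saturation} the presented $\infty$-category has localizations. The same argument shows that a model supporting nullifications cannot present the $\infty$-category of Theorem~\ref{thm:counter}.
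\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
Interpret the theory in $\bT(\E)$, for $\E$ as in Subsection~\ref{subsec:counter}, with $U_n$ interpreted as $U_{n,\cS_{\kappa_n}}$. Suppose the statement holds for some $n$, and apply it to $\mathbf A$ and $\mathbf X$. An object of $\E$ whose propositional truncation is terminal has a nonempty base, and hence a global point. So we obtain a closed type $L:U_n$ with the stated property. It presents a reflection of $\mathbf X$ into the $\mathbf A$-null objects of $\E_{\kappa_n}$, which contradicts Proposition~\ref{prop:noreflection}.
\end{proof}

\end{document}
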